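\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}

\title[A short proof of weak type Lipschitz estimates]{A short proof of the weak type Lipschitz and commutator estimates for commuting tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the weak type estimates of Caspers, Sukochev and Zanin, with an explicit constant. For a Lipschitz function $f$ on $\mathbb{R}^d$, commuting self-adjoint elements $A_1,\dots,A_d$ of a semifinite von Neumann algebra and any element $B$ of that algebra,
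$$\|[f(A_1,\dots,A_d),B]\|_{1,\infty}\leq 4\Lip(f)\sum_{k=1}^d\|[A_k,B]\|_1.$$
For two commuting self-adjoint tuples,
$$\|f(X_1,\dots,X_d)-f(Y_1,\dots,Y_d)\|_{1,\infty}\leq 4\Lip(f)\sum_{k=1}^d\|X_k-Y_k\|_1.$$
The proof uses the nearest point of a convex set in a Hilbert space and the fact that a commutator at most doubles the rank.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Lipschitz function $f$ on $\mathbb{R}^d$ and a semifinite von Neumann algebra $\M$. The joint functional calculus defines a map
\begin{equation}\label{map}
\bA=(A_1,\dots,A_d)\mapsto f(\bA)
\end{equation}
on tuples of commuting self-adjoint elements of $\M$. Our subject is the behaviour of \eqref{map} under trace class perturbations, together with the companion problem of controlling $[f(\bA),B]$ by the commutators $[A_k,B]$.

For $d=1$ the study of \eqref{map} goes back to Krein \cite{Krein}. Farforovskaya \cite{Far} showed that \eqref{map} need not be Lipschitz for the trace norm. It is Lipschitz for the $L_2$-norm, by the theory of double operator integrals of Birman and Solomyak \cite{BS}. Potapov and Sukochev \cite{PS} proved the same for every $L_p$-norm with $1<p<\infty$, and tuples were treated in \cite{KPSS} and \cite{CMPS}.

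At the endpoint, Nazarov and Peller \cite{NP} proved that a rank one perturbation changes $f(A)$ by an element of the weak trace class, and asked about general trace class perturbations. Caspers, Potapov, Sukochev and Zanin \cite{CPSZ} answered this question, and Caspers, Sukochev and Zanin \cite{CSZ} extended the answer to tuples. Both proofs rest on Parcet's non-commutative Calder\'on--Zygmund theorem \cite{Parcet}, whose proof was later simplified in \cite{Cad} and \cite{CCP}. In \cite{CSZ} that theorem is moved to the torus by a de Leeuw type argument and then transferred to tuples with integer spectra. General tuples are reached by discretization, and commutators by $L_p$-bounds and a theorem of Voiculescu.

Recently Tian \cite{Tian} proved a weak type $(1,1)$ version of the H\"ormander--Mikhlin--Schur theorem of \cite{CGPT}. Applied along the graph of $f$ to the homogeneous symbol of \cite{CSZ}, it gives another route to the estimate for matrices. Tian's argument combines Cuculescu's projections on trees, adjacent dyadic grids and polynomial interpolation.

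Here we give a direct proof, which involves no singular integrals, martingales, decomposition into scales, transference or interpolation. We write $\Lip(f)$ for the Lipschitz constant with respect to the Euclidean norm, so that $\Lip(f)=\|\nabla f\|_\infty$ for real $f$.

\begin{thm}\label{main}
Let $f:\mathbb{R}^d\to\mathbb{C}$ be Lipschitz. If $\bA=(A_k)_{k=1}^d$ is a commuting self-adjoint tuple in $\M$ and $B\in\M$ satisfies $[A_k,B]\in L_1(\M)$ for all $k$, then
$$\|[f(\bA),B]\|_{1,\infty}\leq 4\Lip(f)\sum_{k=1}^d\|[A_k,B]\|_1.$$
If $\mathbf{X}=(X_k)_{k=1}^d$ and $\mathbf{Y}=(Y_k)_{k=1}^d$ are two commuting self-adjoint tuples in $\M$ with $X_k-Y_k\in L_1(\M)$ for all $k$, then
$$\|f(\mathbf{X})-f(\mathbf{Y})\|_{1,\infty}\leq 4\Lip(f)\sum_{k=1}^d\|X_k-Y_k\|_1.$$
\end{thm}

For $\M=B(H)$ this gives \cite[Theorem 1.1]{CSZ}, where the right hand sides have $c(d)\max_k$ in place of $4\sum_k$. So one may take $c(d)=4d$, and this order of growth is optimal (Remark \ref{sharp}). Normal operators are treated in Corollary \ref{normal}. As in \cite{CSZ}, the theorem comes from an estimate for double operator integrals.

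\begin{thm}\label{doi}
Let $f:\mathbb{R}^d\to\mathbb{C}$ be Lipschitz, let $\bA$ be a commuting self-adjoint $d$-tuple in $\M$, and let $f_1,\dots,f_d$ be the divided differences \eqref{fk}. Then
$$\Big\|\sum_{k=1}^dT^{\bA,\bA}_{f_k}(V_k)\Big\|_{1,\infty}\leq4\Lip(f)\sum_{k=1}^d\|V_k\|_1,\qquad V_1,\dots,V_d\in(L_1\cap L_2)(\M).$$
\end{thm}

Taking all but one of the $V_k$ to be zero gives \cite[Theorem 1.2]{CSZ} with the constant $4$, for every $d$.

The proof starts from the operator $\Delta=\sum_k[A_k,[A_k,\cdot\,]]$, which cancels the denominator of $f_k$:
\begin{equation}\label{idea}
T^{\bA,\bA}_{f_k}(\Delta u)=[f(\bA),[A_k,u]].
\end{equation}
The right hand side has rank at most $4\rk(u)$, whatever $f$ is. It therefore suffices to write $V$, up to a small shift of $\Delta$, as $g+\Delta u$ with $g$ small in $L_2$ and $u$ of small rank. One nearest point projection does this (Lemma \ref{decomposition}).

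The commutative model of this decomposition is due to Br\'ezis and Strauss \cite{BrSt} and is also known as partial balayage. The idea of using it in place of the Calder\'on--Zygmund decomposition comes from the dimension-free bound for the Riesz transforms of Ouyang, Spector and Stockdale \cite{OSS}. It was developed for semigroups on measure spaces in \cite{CJLL}, \cite{Ouh2} and \cite{BHV}. Section \ref{sec:doi} follows that scheme, in the shifted form of \cite[Section 3.2 and Theorem 3.4]{BHV}. Estimating singular values by a splitting into a Hilbert--Schmidt part and a part of small rank is also the strategy of \cite{NP} and \cite{Tian}. What we add is the operator version of the decomposition, and the observation that in \eqref{idea} rank can take over the role that locality plays for differential operators.

\section{Preliminaries}

Only textbook facts are needed. They are listed in this section.

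\subsection{General notation}
The algebra $\M$ carries a faithful normal semifinite trace $\tau$. For a $\tau$-measurable operator $x$, let $\rk(x)$ be the trace of its right support projection, which equals the trace of its left support projection. For $\M=B(H)$ this is the usual rank. We have $\rk(ax),\rk(xa)\leq\rk(x)$ for $a\in\M$. Also $\rk(x+y)\leq\rk(x)+\rk(y)$, because $\tau(p\vee q)\leq\tau(p)+\tau(q)$ for projections $p,q$. Hence
\begin{equation}\label{rank}
\rk([a,x])\leq2\rk(x),\qquad a\in\M.
\end{equation}
The singular value function of $x$ is
$$\mu(t,x)=\inf\{\|x(1-p)\|_\infty:\ p\in\M\text{ a projection},\ \tau(p)\leq t\},\qquad t>0.$$
It is non-increasing, it vanishes for $t\geq\rk(x)$, and $\mu(t+s,x+y)\leq\mu(t,x)+\mu(s,y)$; see \cite[Lemma 2.5]{FK}.

\subsection{Non-commutative spaces}
We abbreviate $L_p(\M)$ to $L_p$, and put
$$\|x\|_p^p=\tau(|x|^p)=\int_0^\infty\mu(t,x)^p\,dt,\qquad\|x\|_{1,\infty}=\sup_{t>0}t\mu(t,x).$$
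The inner product of $L_2$ is $\langle x,y\rangle=\tau(y^*x)$. Note that $L_1\cap\M\subset L_2$. For $x\in\M+L_2$ we have the usual duality formula
\begin{equation}\label{duality}
\|x\|_\infty=\sup\{|\tau(xz)|:\ z\in L_1\cap L_2,\ \|z\|_1\leq1\},
\end{equation}
both sides being infinite when $x\notin\M$. Chebyshev's inequality $\mu(s,x)\leq s^{-1/2}\|x\|_2$ and subadditivity give
\begin{equation}\label{cheb}
\mu(t+s,x)\leq\mu(t,y)+s^{-1/2}\|x-y\|_2,\qquad x,y\in L_2,\quad t,s>0.
\end{equation}

\subsection{Double operator integrals}\label{sec:prelimdoi}
Fix a commuting self-adjoint tuple $\bA=(A_k)_{k=1}^d$ in $\M$. The maps $x\mapsto A_kx$ and $x\mapsto xA_k$ are $2d$ commuting bounded self-adjoint operators on $L_2$. Let $\xi\mapsto T_\xi=T_\xi^{\bA,\bA}$ be their joint functional calculus, defined for locally bounded Borel functions $\xi(\alpha,\beta)$ on $\mathbb{R}^d\times\mathbb{R}^d$. By the spectral theorem:
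\begin{itemize}
\item $\xi\mapsto T_\xi$ is a $*$-homomorphism and $\|T_\xi\|\leq\sup|\xi|$;
\item if $\xi_n\to\xi$ boundedly and pointwise, then $T_{\xi_n}\to T_\xi$ strongly;
\item if $\xi(\alpha,\beta)=a(\alpha)b(\beta)$, then $T_\xi(x)=a(\bA)\,x\,b(\bA)$.
\end{itemize}
On $L_2$ we define
$$\delta_k(x)=[A_k,x],\qquad\Delta=\sum_{k=1}^d\delta_k^2.$$
Their symbols are $\alpha_k-\beta_k$ and $|\alpha-\beta|^2$. In particular $\Delta$ is bounded and positive. Following \cite{CSZ}, we set
\begin{equation}\label{fk}
f_k(\alpha,\beta)=\frac{(f(\alpha)-f(\beta))(\alpha_k-\beta_k)}{|\alpha-\beta|^2}\quad(\alpha\neq\beta),\qquad f_k(\alpha,\alpha)=0.
\end{equation}

\section{A Br\'ezis--Strauss type decomposition for double commutators}

The following lemma is the heart of the proof. It does not involve $f$.

\begin{lem}\label{decomposition}
For $V\in L_1\cap L_2$ and $\lambda,\varepsilon>0$ there exist $g,u\in L_2$ such that
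$$V=g+(\Delta+\varepsilon)u,\qquad\|g\|_2^2\leq\lambda\|V\|_1,\qquad\rk(u)\leq\lambda^{-1}\|V\|_1.$$
\end{lem}

\begin{proof}
The set $K=\{h\in L_2\cap\M:\|h\|_\infty\leq\lambda\}$ is convex, and it is closed in $L_2$ by \eqref{duality}. The inner product $\langle(\Delta+\varepsilon)^{-1}x,y\rangle$ defines an equivalent norm on $L_2$. Let $g$ be the point of $K$ nearest to $V$ in this norm, and put $u=(\Delta+\varepsilon)^{-1}(V-g)$. The nearest point satisfies $\re\langle(\Delta+\varepsilon)^{-1}(V-g),h-g\rangle\leq0$ for all $h\in K$, that is,
\begin{equation}\label{vi}
\re\langle u,h\rangle\leq\re\langle u,g\rangle,\qquad h\in K.
\end{equation}
Both estimates follow by choosing $h$.

\smallskip
\noindent{\bf Step 1: the norm of $g$.}
The curve $e^{it\delta_k}g=e^{itA_k}ge^{-itA_k}$, $t\in\mathbb{R}$, stays in $K$. By \eqref{vi}, the smooth function $t\mapsto\re\langle u,e^{it\delta_k}g\rangle$ has a maximum at $t=0$. Its second derivative there is therefore non-positive, which says that $\re\langle u,\delta_k^2g\rangle\geq0$. The choice $h=0$ gives $\re\langle u,g\rangle\geq0$. Hence
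$$\re\langle V-g,g\rangle=\re\langle u,(\Delta+\varepsilon)g\rangle\geq0,$$
and so
$$\|g\|_2^2\leq\re\tau(g^*V)\leq\lambda\|V\|_1.$$

\smallskip
\noindent{\bf Step 2: the rank of $u$.}
Let $u=w|u|$ be the polar decomposition and let $e=w^*w$ be the support of $|u|$. For $s>0$ the projection $e_s=\chi_{(s,\infty)}(|u|)$ has finite trace, so $h=\lambda we_s\in K$. Then \eqref{vi} reads $\lambda\tau(e_s|u|)\leq\re\tau(g^*u)$. Letting $s\downarrow0$, we find that $u\in L_1$ and
$$\lambda\|u\|_1\leq\re\tau(g^*u).$$
Expanding the square and using $\|g\|_\infty\leq\lambda$, we obtain
$$\big\|(g-\lambda w)|u|^{1/2}\big\|_2^2\leq2\lambda^2\|u\|_1-2\lambda\re\tau(g^*u)\leq0.$$
Thus $g-\lambda w$ vanishes on the range of $|u|^{1/2}$, which means that $ge=\lambda w$. By Step 1,
$$\lambda^2\rk(u)=\tau\big((\lambda w)^*(\lambda w)\big)=\|ge\|_2^2\leq\|g\|_2^2\leq\lambda\|V\|_1.\qedhere$$
\end{proof}

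\begin{rmk}
Each step adapts a familiar argument. Step 1 is the easy direction of the criterion for invariance of a convex set under a semigroup \cite{Ouh1}. Step 2 is the equality case of H\"older's inequality, which for matrices describes the subdifferential of the trace norm \cite{Watson}.
\end{rmk}

\section{Proof of Theorem \ref{doi}}\label{sec:doi}

\begin{proof}[Proof of Theorem \ref{doi}]
We may assume that $\Lip(f)=1$ and that $N=\sum_k\|V_k\|_1>0$. Fix $t>0$. For $\varepsilon>0$ put
$$\xi_k(\alpha,\beta)=\frac{(f(\alpha)-f(\beta))(\alpha_k-\beta_k)}{|\alpha-\beta|^2+\varepsilon},\qquad W_\varepsilon=\sum_kT_{\xi_k}(V_k),\qquad W=\sum_kT_{f_k}(V_k).$$
Then $\sum_k|\xi_k|^2\leq1$, and $\xi_k\to f_k$ pointwise as $\varepsilon\downarrow0$. In particular $W_\varepsilon\to W$ in $L_2$.

Apply Lemma \ref{decomposition} with $\lambda=8N/t$ to write $V_k=g_k+(\Delta+\varepsilon)u_k$ for each $k$. The operator $T_{\xi_k}(\Delta+\varepsilon)$ has symbol $(f(\alpha)-f(\beta))(\alpha_k-\beta_k)$. Therefore
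$$W_\varepsilon=G+F,\qquad G=\sum_kT_{\xi_k}(g_k),\qquad F=\sum_k[f(\bA),[A_k,u_k]].$$
Since $\sum_kT_{\xi_k}T_{\xi_k}^*\leq1$, the row $(T_{\xi_1},\dots,T_{\xi_d})$ is a contraction from $L_2\oplus\dots\oplus L_2$ to $L_2$. Together with \eqref{rank}, this gives
$$\|G\|_2^2\leq\sum_k\|g_k\|_2^2\leq\lambda N=\frac{8N^2}{t},\qquad\rk(F)\leq4\sum_k\rk(u_k)\leq\frac{4N}{\lambda}=\frac t2.$$
So $\mu(t/2,F)=0$, and \eqref{cheb} yields
$$\mu(t,W)\leq\sqrt{2/t}\,\|W-F\|_2\leq\frac{4N}{t}+\sqrt{2/t}\,\|W-W_\varepsilon\|_2.$$
Letting $\varepsilon\downarrow0$ gives $t\mu(t,W)\leq4N$.
\end{proof}

\begin{rmk}
Theorem \ref{doi} also holds for unbounded self-adjoint $A_k$ affiliated with $\M$ whose spectral measures commute. Let $p_n=\chi_{[-n,n]^d}(\bA)$. The theorem, applied to the bounded tuple $(A_kp_n)_k$ and to $p_nV_kp_n$, gives $t\mu(t,p_nWp_n)\leq4\Lip(f)N$. Since $p_nWp_n\to W$ in $L_2$, it remains to use \eqref{cheb}, letting first $n\to\infty$ and then $s\downarrow0$.
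\end{rmk}

\section{Proof of the main results}

To deduce Theorem \ref{main} we need the formula $[f(\bA),B]=\sum_kT_{f_k}([A_k,B])$. For $B\in L_2$ it is an identity between symbols. For bounded $B$ it appears in \cite[Section 5]{CSZ}. The next lemma gives a direct way to verify it.

\begin{lem}\label{pinch}
Let $B\in\M$, let $V_1,\dots,V_d\in L_2$, and put $W=\sum_kT_{f_k}(V_k)$. If $D=[f(\bA),B]-W$ commutes with $A_1,\dots,A_d$, then $D=0$.
\end{lem}

\begin{proof}
First, $D$ commutes with the spectral projections of $\bA$. This is clear when $D$ is bounded, as it is for $\M=B(H)$. In general, for $z\in L_1\cap L_2$ the functional $a\mapsto\tau([a,D]z)=\tau(a(Dz-zD))$ is normal on $\M$. It vanishes on polynomials in $\bA$, hence on the von Neumann algebra they generate, and \eqref{duality} applies.

Partition $\mathbb{R}^d$ into half-open cubes $Q$ of side $1/n$, with centres $c_Q$. Put $p_Q=\chi_Q(\bA)$ and $\mathcal{E}_n(x)=\sum_Qp_Qxp_Q$; the sum is finite. Then
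$$D=\mathcal{E}_n(D)=\mathcal{E}_n([f(\bA),B])-\mathcal{E}_n(W).$$
The first term on the right is block diagonal, with blocks $[(f(\bA)-f(c_Q))p_Q,\,p_QBp_Q]$. Its operator norm is thus at most $\sqrt d\,n^{-1}\Lip(f)\|B\|_\infty$. The second term is $\sum_kT_{\eta_nf_k}(V_k)$, where $\eta_n$ is the indicator function of $\bigcup_QQ\times Q$. As $f_k$ vanishes on the diagonal, $\eta_nf_k\to0$ boundedly and pointwise, so this term tends to $0$ in $L_2$. It follows that $\tau(Dz)=0$ for all $z\in L_1\cap L_2$, and $D=0$ by \eqref{duality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $V_k=[A_k,B]\in L_1\cap\M\subset L_1\cap L_2$ and $W=\sum_kT_{f_k}(V_k)$. Because the $A_k$ commute, $\delta_j(V_k)=\delta_k(V_j)$. The operator $\sum_kT_{f_k}\delta_k$ has symbol $f(\alpha)-f(\beta)$. Hence
$$[A_j,W]=\sum_kT_{f_k}\delta_j(V_k)=\sum_kT_{f_k}\delta_k(V_j)=[f(\bA),V_j]=[A_j,[f(\bA),B]]$$
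for every $j$. By Lemma \ref{pinch}, $[f(\bA),B]=W$, and Theorem \ref{doi} gives the first inequality.

For the second, use the first in $M_2(\M)$, with the trace $\mathrm{Tr}\otimes\tau$ and
$$A_k=\begin{pmatrix}X_k&0\\0&Y_k\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
Here $[A_k,B]=e_{12}\otimes(X_k-Y_k)$ and $[f(\bA),B]=e_{12}\otimes(f(\mathbf{X})-f(\mathbf{Y}))$, and $e_{12}\otimes x$ has the same singular value function as $x$.
\end{proof}

\begin{rmk}\label{sharp}
In $M_d(\mathbb{C})$ take $X_k=e_{kk}$, $Y_k=0$ and $f(\alpha)=|\alpha|$. Then $\|X_k-Y_k\|_1=1$ for every $k$, while $f(\mathbf{X})-f(\mathbf{Y})$ is the identity matrix, whose weak $L_1$-norm is $d$. So the best constant $c(d)$ in \cite[Theorem 1.1]{CSZ} satisfies $d\leq c(d)\leq4d$.
\end{rmk}

We finish with the estimates for normal operators stated in \cite[Section 5]{CSZ}. No assumption is made on $[Z^*,B]$.

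\begin{cor}\label{normal}
Let $f:\mathbb{C}\to\mathbb{C}$ be Lipschitz. If $Z,B\in B(H)$, $Z$ is normal and $[Z,B]$ is of trace class, then
$$\|[f(Z),B]\|_{1,\infty}\leq8\Lip(f)\|[Z,B]\|_1.$$
If $X,Y\in B(H)$ are normal and $X-Y$ is of trace class, then
$$\|f(X)-f(Y)\|_{1,\infty}\leq8\Lip(f)\|X-Y\|_1.$$
\end{cor}

\begin{proof}
Write $Z=A_1+iA_2$ with $A_1,A_2$ commuting and self-adjoint, and identify $\mathbb{C}$ with $\mathbb{R}^2$. Put $V=[Z,B]$ and $W=T_{f_1}(V)+T_{f_2}(-iV)$. The operator $(\delta_1+i\delta_2)(T_{f_1}-iT_{f_2})$ has symbol $f(\alpha)-f(\beta)$, so
$$[Z,W]=[f(Z),V]=[Z,[f(Z),B]].$$
Thus the bounded operator $[f(Z),B]-W$ commutes with $Z$. By Fuglede's theorem \cite{Fug} it commutes with $Z^*$ as well, hence with $A_1$ and $A_2$. Lemma \ref{pinch} gives $[f(Z),B]=W$, and Theorem \ref{doi} gives the first inequality. The second follows by using $2\times2$ matrices as above.
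\end{proof}

\end{document}
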